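# Exact Magnetic Reversal Time in Open Long Range Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reversal time of an anisotropic long range spin chain in a thermal bath has been argued to obey, at low temperature, an Arrhenius law whose barrier is set by the Topological Non-connectivity Threshold (TNT). For overdamped Langevin dynamics we determine this time up to a factor that tends to one as the number of spins grows. The result holds for every interaction exponent $0\le\alpha<1$ and throughout the ferromagnetic phase, except at the one temperature where the transition state changes from a paramagnet to a domain wall. The required properties of the free energy landscape are proved rather than assumed. The TNT law is recovered at low temperature, multiplied by an explicit factor which is exponentially small in the number of spins.

## I. Introduction

Spin chains with slowly decaying interactions are among the simplest finite systems that keep a magnetization for very long times. When such a chain is isolated, its magnetization cannot change sign below the energy $E_{tnt}$, the minimum of the Hamiltonian at zero magnetization [1,2]. For a chain in a thermal bath, Borgonovi, Celardo, Goncalves and Spadafora [3] obtained the low temperature law

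$$\tau\sim \exp[(E_{tnt}-E_{min})/T],\tag{1}$$

later applied to other models [4]. Their argument assumes, following fluctuation theory [5], that $1/\tau$ is proportional to the probability of zero magnetization. It also uses a numerically determined power law, and leaves a multiplicative constant free.

The general form of activated rates is known from Langer's theory [6]. It has been proved for weak noise [7] and for some mean field Ising models [8]. Less is known for $N\to\infty$ continuous spins, each subject to noise of fixed strength. For a Curie–Weiss interaction, Bashiri and Menz [9] bound the transition time within constant factors and leave the exact prefactor open. Monmarché [10] proves exponentially long exit times, and obtains a prefactor for a toy model that reduces to a finite dimensional diffusion. Banerjee [11] finds the exponential rate for smooth interactions on the circle, under hypotheses on the landscape. For Kac potentials, the domain wall has been identified as the barrier in sufficiently long intervals [12].

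Here we obtain the rate with its prefactor for the chain of Ref. [3], where the kernel is singular and the order parameter is a whole profile. In Sec. II we find the transition state at every temperature. In Sec. III we describe the Gibbs measure around it. In Sec. IV we derive the reversal time, Eqs. (15) and (18), and compare it with Eq. (1).

## II. The TNT at finite temperature

Consider $N$ unit spins on a chain with free ends,

$$H=\frac12\sum_{i\ne j}\frac{\eta S_i^xS_j^x-S_i^zS_j^z}{|i-j|^\alpha},\qquad 0\le\alpha<1,\quad\eta\ge0 .$$

Reference [3] takes $\eta=1$. We put $T=N^{1-\alpha}/\beta$ and let $N\to\infty$ at fixed $\beta$. Write $z_i=S_i^z$ and $M=\sum_i z_i$, and place spin $i$ at $x_i=(i-\frac12)/N-\frac12$ in $\Lambda=[-\frac12,\frac12]$.

Let $\Psi(h)=\ln(\sinh h/h)$, and let $I$ be its Legendre transform. The Langevin function $L=\Psi'$ is odd, increasing, and strictly concave for $h>0$, with $L'(0)=1/3$. The free energy of a profile $m(x)$ is

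$$F(m)=\int_\Lambda I(m)-\tfrac12\langle m,Km\rangle,\qquad Km(x)=\beta\int_\Lambda\frac{m(t)\,dt}{|x-t|^\alpha}.$$

The operator $K$ is compact and nonnegative. Critical points solve $m=L(h)$, $h=Km$. The Hessian is $Q_c$ with $c=L'(h)$, where

$$Q_c(g)=\int g^2/c-\langle g,Kg\rangle .$$

Let $\beta_c<\beta_w$ be the values of $\beta$ at which the top eigenvalue of $K$ equals 3 on even and on odd functions, respectively.

**Theorem 1.** *Let $\beta>\beta_c$.*

*(a) $F$ has exactly two minimizers $\pm m_+$, with $m_+>0$ and positive definite Hessian. At every other critical point the Hessian has a negative direction.*

*(b) Under the constraint $\int m=0$ the only minimizers are $\pm m_*$. Here $m_*=0$ if $\beta\le\beta_w$. Otherwise $m_*$ is the unique odd critical point that is positive for $x>0$.*

*(c) If $\beta\ne\beta_w$, the Hessian at $m_*$ is positive definite on $\{\int g=0\}$.*

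For $\alpha=0$ this is elementary, with $\beta_c=3$ and $\beta_w=\infty$. We prove it for $\alpha>0$.

### A. Profiles of fixed sign

Minimizers exist by weak lower semicontinuity. Since $K\ge0$, a minimizer $m$ also minimizes the convex functional $\int I(g)-\langle Km,g\rangle$ in the same class. Hence $m=L(h)$ with $h=Km+\lambda$, where the multiplier $\lambda$ is present only under the constraint $\int m=0$.

For a positive function $m$, the inequality between arithmetic and geometric means gives

$$\langle g,Kg\rangle\le\int\frac{Km}{m}\,g^2 .\tag{2}$$

On odd functions $K$ acts through the positive kernel $\beta[|x-t|^{-\alpha}-(x+t)^{-\alpha}]$, $x,t>0$. So (2) also holds when $g$ and $m$ are odd and $m>0$ for $x>0$.

Positivity of the kernel forces a minimizer of $F$ to have one sign, and it is nonzero for $\beta>\beta_c$. If $m$ is any positive critical point, (2) gives

$$F(g)\ge\int\Big[I(g)-\frac{h}{2m}g^2\Big]\ge F(m).$$

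Equality requires $|g|=m$, because $I'(g)/g$ increases with $|g|$. This proves uniqueness, as in Ref. [13]. The Hessian is positive definite by (2) and $L'(h)<L(h)/h$.

The same argument in the odd class shows that its only minimizers are $\pm m_*$. For $\beta>\beta_w$ the Hessian at $m_*$ is positive definite on odd functions.

### B. Nodal domains

Let $m=L(h)$, $h=Km+\lambda$, and extend $m$ by zero outside $\Lambda$. Split the kernel into a Lipschitz part and a part of small $L^1$ norm. Then $d=\|m(\cdot+\epsilon)-m\|_1$ obeys $d\le C\epsilon+d/2$, so $m$ has bounded variation. Consequently

$$h'=K(Dm),\qquad Dm=L'(h)h'\,dx+m(-\tfrac12)\delta_{-1/2}-m(\tfrac12)\delta_{1/2}.\tag{3}$$

Iterating (3) shows that $h'$ is continuous inside $\Lambda$ and is $O(r^{-\alpha})$ at distance $r$ from an end. It is continuous on all of $\Lambda$ if the atoms vanish.

The symmetry of the kernel gives $\int mh'=\int (h-\lambda)\,Dm=-\int mh'$. Since $mh'=\Psi(h)'$, we obtain

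$$|h(\tfrac12)|=|h(-\tfrac12)|.\tag{4}$$

For a measure $\sigma$ on $\Lambda$, define on the half plane $y\ge0$

$$U_\sigma(x,y)=\beta\int[(x-t)^2+y^2]^{-\alpha/2}\,\sigma(dt).$$

This is the Caffarelli–Silvestre extension [14]. It is analytic for $y>0$ and satisfies $\mathcal D(U_\sigma,\Phi)=\int\Phi\,d\sigma$ for test functions $\Phi$, where $\mathcal D(U,\Phi)$ is a fixed positive multiple of $\iint y^\alpha\nabla U\cdot\nabla\Phi$. Our use of its nodal domains follows Frank and Lenzmann [15]. An argument close to Lemma 2 was used by Fall and Weth [16] for positive solutions of fractional equations.

Let $c>0$ be continuous. Suppose $V=\lambda+U_\sigma$, where $\sigma$ is $cV(x,0)\,dx$ plus possible atoms at the ends, with the regularity found in (3). At an atom, $V$ tends to infinity with the sign of the atom. A *nodal domain* is a component of $\{V\neq0\}$ in the closed half plane. Call it *free* if it contains no atom and, when $\lambda\ne0$, is bounded.

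**Lemma 1.** *Let $\Phi=\sum_j t_jV1_{\Omega_j}$ be a finite sum over distinct free domains. If $\Phi$ is not a multiple of $V$, then $g=c\,\Phi|_\Lambda$ satisfies $Q_c(g)<0$.*

*Proof.* Test the equation for $V$ with $(|V|-\epsilon)_+1_{\Omega_j}$, which has compact support away from the atoms. Letting $\epsilon\to0$ gives $\mathcal D(\Phi,\Phi)=\int g^2/c$. Therefore

$$\mathcal D(\Phi-U_g,\Phi-U_g)=-Q_c(g).$$

If this vanished, $\Phi$ would be analytic, and hence a multiple of $V$. ∎

**Lemma 2.** *Let $c$ and $w\not\equiv0$ be even and continuous, with $w=K(cw)+\lambda$, $\int cw=0$ and $w(\frac12)=0$. Then there is an odd $g$ with $Q_c(g)<0$. Moreover, $g$ vanishes on any interval around $0$ on which $w$ has no zero.*

*Proof.* Put $W=\lambda+U_{cw}$. Suppose a nodal domain $\Omega$ misses the axis $x=0$. Then $\Omega$ and its mirror image $\Omega'$ are free, and Lemma 1 applied to $W1_\Omega-W1_{\Omega'}$ gives $g$.

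Otherwise all nodal domains are symmetric, and we derive a contradiction. Each $p\in(0,\frac12)$ with $w(p)\ne0$ is joined to $-p$ by a simple arc $\Gamma_p$ in its domain. Arcs of opposite signs are disjoint, hence nested.

If $w$ alternated in sign along an infinite increasing sequence of such points, $W(0,y)$ would change sign infinitely often on a half line $y\ge y_0>0$. This is impossible, since $W(0,y)=\lambda+y^{-\alpha}A(1/y)$ with $A$ analytic on $[0,\infty)$. Changing the overall sign if needed, we can thus choose $p$ with $w(p)>0$ and $w\ge0$ on $[p,\frac12]$.

Outside $\Gamma_p$ the source $cw$ is nonnegative. The weak minimum principle gives

$$W\ge\min(\lambda,\min\nolimits_{\Gamma_p}W)\quad\text{outside }\Gamma_p .$$

If $\lambda>0$, this contradicts $w(\frac12)=0$. If $\lambda\le0$, then $W-\lambda\ge0$ on large semicircles. By the Gegenbauer expansion of the kernel, the mean of $W-\lambda$ with weight $y^\alpha$ on such a semicircle of radius $r$ is $\beta r^{-\alpha}\int cw=0$. Hence $W\equiv\lambda$, which contradicts $w(p)>0$. ∎

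### C. Proof of Theorem 1

We apply Lemma 1 to $V=U_{Dm}$, whose trace is $h'$, with $c=L'(h)$.

*Part (a).* The point $m=0$ is unstable because $\beta>\beta_c$. It remains to treat critical points that change sign. Then $h'$ takes both signs, so one free domain suffices. By (4) there are three cases, up to an overall sign.

- If $h(\pm\frac12)=0$, all domains are free.
- If $h(\frac12)=-h(-\frac12)>0$, both atoms are negative, so the positive domains are free.
- If $h(\pm\frac12)>0$, there are $p_1<p_2$ with $h'(p_1)<0<h'(p_2)$. If neither of their domains were free, a negative arc from $p_1$ to $\frac12$ would cross a positive arc from $-\frac12$ to $p_2$.

*Part (b).* Let $m\not\equiv0$ be a constrained minimizer. Its Hessian is nonnegative on a hyperplane. By Lemma 1, $V$ cannot have two free domains together with a third domain.

First, $m$ is not even. If it were, we could take $m(\frac12)\ge0$. Since $m$ changes sign, $h'$ would take both signs on $(0,\frac12)$. As $V$ is odd, a positive domain there and its mirror image would be free, and a third domain would exist.

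Exchanging the values $m(x)$ and $m(-x)$ on any set preserves $\int m$, $\int I(m)$ and the even part of $m$. Positivity of the odd kernel therefore forces the odd part $m_o$ to have one sign for $x>0$, say positive. Then $h_o=Km_o>0$ on $(0,\frac12]$. By (4), $h(\frac12)=-h(-\frac12)>0$, and both atoms are negative.

Next, $h'$ cannot have signs $+,-,+$ at three points $p_1<p_2<p_3$. Indeed, either $p_1$ and $p_3$ lie in two free domains, or they lie in one, which encloses a free domain containing $p_2$. In both cases the atoms belong to a further domain. It follows that $\{h>0\}$ and $\{h<0\}$ are intervals. Thus

$$\Lambda_0=\{x:h(x)h(-x)>0\}$$

is empty or an interval around $0$.

Put $w(x)=h(x)+h(-x)$, and now let $c(x)$ be the slope of the chord of $L$ between $h(x)$ and $-h(-x)$. Then $cw=m(x)+m(-x)$, so

$$w=K(cw)+2\lambda,\qquad \int cw=0,\qquad w(\tfrac12)=0 .$$

If $w\not\equiv0$, Lemma 2 gives an odd $g$ that vanishes on $\Lambda_0$ and has $Q_c(g)<0$. But for $x>0$ outside $\Lambda_0$, both $h_1=h(x)$ and $h_2=-h(-x)$ are nonnegative. Concavity then gives

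$$c=\frac{L(h_1)-L(h_2)}{h_1-h_2}\le\frac{L(h_1)+L(h_2)}{h_1+h_2}=\frac{m_o}{Km_o}.$$

By (2), $Q_c(g)\ge0$, a contradiction. Hence $m$ is odd, and Sec. II A identifies it.

*Part (c).* For $\beta<\beta_w$ the claim follows by comparison with $\beta_w$, where $3-K\ge0$ on the hyperplane by (b).

For $\beta>\beta_w$ we must exclude an even null vector $cw$ on the hyperplane, where $c=L'(h_*)$. It would satisfy $w=K(cw)+\lambda$ and $\int cw=0$. By (3),

$$\int w\,Dm_*=\int cw\,h_*' .$$

The atoms therefore contribute zero on the left, which means $w(\frac12)=0$. Lemma 2 now contradicts the positivity of the Hessian on odd functions. ∎

From now on $\beta>\beta_c$ and $\beta\neq\beta_w$. The Hessian $Q$ at $m_*$ is then invertible and has exactly one negative direction. Define

$$\Delta=F(m_*)-F(m_+),\qquad \chi=-\langle1,Q^{-1}1\rangle,\qquad X=M/\sqrt{N\chi}.\tag{5}$$

Here $\chi>0$, because $Q^{-1}1$ is $Q$-orthogonal to the hyperplane in (c). The number of saddles is $n_*=1$ for $\beta<\beta_w$ and $n_*=2$ for $\beta>\beta_w$.

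## III. Distribution of states near the saddle

Let $\mu\propto e^{-H/T}$ be the Gibbs measure, and write $\mu(f)$ for averages. The bath is described by the overdamped generator

$$\mathcal L=\sum_i\big(\nabla_i^2-T^{-1}\nabla_iH\cdot\nabla_i\big),$$

with gradients taken on the unit sphere.

We identify vectors with step functions on $\Lambda$. The coupling matrix $K_N=(\beta N^{\alpha-1}|i-j|^{-\alpha})$, with zero diagonal, converges to $K$ in operator norm by Schur's test. Its row sums are bounded and its largest entry tends to zero.

### A. Auxiliary fields

Choose $\kappa$ so large that $F_\kappa=F+\frac\kappa2(\int m)^2$ has $\pm m_*$ as its only minimizers, with positive definite Hessian. To see that this is possible, note that by Theorem 1(c) the profiles $\pm m_*$ are strict local minimizers of some $F_{\kappa_0}$ in the uniform norm. By Theorem 1(b), minimizers of $F_\kappa$ approach $\pm m_*$ weakly as $\kappa\to\infty$. The equation $m=L(Km+\lambda)$ makes this convergence uniform, so they eventually equal $\pm m_*$. Positivity of the Hessian implies $b:=\sqrt{\kappa\chi}>1$.

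Let $e_0=\sqrt\kappa$ and $e_j=\sqrt{\lambda_j}\psi_j$ for $1\le j\le n$, where $(\lambda_j,\psi_j)$ are the leading eigenpairs of $K$, chosen with definite parity. Take $n$ so large that

$$E=K-\sum_{j=0}^ne_j\otimes e_j\le\tfrac14 .$$

We use a Hubbard–Stratonovich decomposition, as in Ref. [17]. Given the spins, let $\sqrt N\phi\in\mathbb R^{n+1}$ be Gaussian with unit covariance and mean $N^{-1/2}\sum_ie(x_i)z_i$. Write $e^{-NG_N(\phi)}$ for the density of $\phi$.

Given $\phi$, the spins have a Gibbs law $\nu_\phi$ with external field $\phi\cdot e(x_i)$, $zz$ coupling $E_N$ (the discretization of $E$), and $xx$ coupling $-\eta K_N$. Whatever the spins, $\phi$ leaves a large fixed ball with exponentially small probability.

**Lemma 3.** *For large $N$ and all $\phi$, $\operatorname{Var}_{\nu_\phi}f\le5\,\nu_\phi(|\nabla f|^2)$.*

*Proof.* A single spin with weight $e^{hz}$ has spectral gap at least $1/2$ for every $h$. Indeed, nonzero azimuthal modes have gap at least 1. For functions of $z$ the Stein kernel inequality [18] reads $\operatorname{Var}f\le\langle\varsigma f'^2\rangle$, where $\varsigma'+h\varsigma=L(h)-z$ and $\varsigma(\pm1)=0$. This $\varsigma$ is concave, with end slopes at most 2 in modulus, so $\varsigma\le2(1-z^2)$.

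Up to a rotation and a factor $1+O(1/N)$, the single spin conditional laws of $\nu_\phi$ have this form. We now use the Helffer–Ledoux argument [19]. Write the generator of $\nu_\phi$ as $\mathcal L_E=\sum_i\mathcal L_i$, and expand $\nu_\phi((\mathcal L_Ef)^2)$.

The diagonal terms sum to at least $(\frac12-o(1))\nu_\phi(|\nabla f|^2)$. Integrating by parts, the others give the average of

$$\sum_{i\ne j}\big[|\nabla_i\nabla_jf|^2+\eta (K_N)_{ij}a^x_ia^x_j-(E_N)_{ij}a^z_ia^z_j\big],\qquad a_i^{x,z}=\nabla_if\cdot\nabla_iS_i^{x,z}.$$

This is at least $-(\frac14+o(1))|\nabla f|^2$. The gap is therefore at least $\frac14-o(1)$. ∎

Define

$$G(\phi)=\min_m\big[F(m)+\tfrac12|\phi-\langle e,m\rangle|^2\big]-F(m_+).\tag{6}$$

Since $I''\ge3$ and $E\le\frac14$, this problem is uniformly convex. Its minimizer solves $m=L(h)$, $h=\phi\cdot e+Em$. Let $\langle\cdot\rangle_x$ be the single spin average in the field $h(x)$, and let $\ell=\nabla^2+h(x)\nabla z\cdot\nabla$ be the corresponding generator.

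Lemma 3 yields a law of large numbers, locally uniform in $\phi$. Any sum of smooth single spin functions weighted by a row of $K_N$ or $E_N$ has vanishing variance. In particular the local fields concentrate, and their $x$ components have mean zero by symmetry. The means $\bar z_i=\nu_\phi(z_i)$ thus obey

$$\bar z=L(\phi\cdot e+E_N\bar z)+o(1).$$

Uniform convexity gives $\bar z\to m$ in $L^2$, and the equation makes the convergence uniform. All these weighted sums therefore converge in mean square, uniformly in the row, to their values computed with $\langle\cdot\rangle_x$.

Let $u(x,S)$ be axially symmetric, smooth in $S$ and continuous in $x$, and put $Y_u=N^{-1/2}\sum_iu(x_i,S_i)$. Then $|\nabla Y_u|$ is bounded, and in mean square

$$\nabla Y_u\cdot\nabla Y_w\to[u,w]:=\int\langle\nabla u\cdot\nabla w\rangle_x\,dx .\tag{7}$$

For $\omega\ge0$ define the mean zero function $r_\omega$ and the single spin response $c_\omega$ by

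$$r_\omega=(\omega-\ell)^{-1}(z-m),\qquad c_\omega(x)=\langle\nabla z\cdot\nabla r_\omega\rangle_x=\Big\langle(z-m)\frac{-\ell}{\omega-\ell}(z-m)\Big\rangle_x .\tag{8}$$

As $\omega$ grows, $c_\omega$ decreases strictly from $c_0=L'(h)$ to zero.

Let $\mathcal L_B$ be the generator with $zz$ coupling $B$. We need $B=E$ at any $\phi$, and $B=K$, that is $\mathcal L_K=\mathcal L$, when the limiting profile is $m_*$. For continuous $g(x)$ we claim that

$$\mathcal L_BY_{gr_\omega}=\omega Y_{gr_\omega}-Y_{(g-Bc_\omega g)(z-m)}+\mathcal R,\qquad|\nabla\mathcal R|\to0\text{ in mean square}.\tag{9}$$

To check this, put $u=gr_\omega$ and write, in terms of the actual local fields $h_j^z$ and $h_j^x$,

$$\mathcal L_BY_u=N^{-1/2}\sum_j\big[\nabla^2u+h_j^z\,\nabla z\cdot\nabla u+h_j^x\,\nabla S^x\cdot\nabla u\big](x_j,S_j).$$

Differentiate with respect to $S_i$ and apply the law of large numbers. The explicit dependence on $S_i$ gives $\nabla_iY_{\ell u}$. The dependence through the $h_j^z$ gives $N^{-1/2}(Bc_\omega g)(x_i)\nabla z_i$. The dependence through the $h_j^x$ drops out, because $\langle\nabla S^x\cdot\nabla u\rangle_x=0$. Since $\ell r_\omega=\omega r_\omega-(z-m)$, this is (9).

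**Lemma 4.** *$G_N\to G$ in $C^2$ on compact sets.*

*Proof.* The gradients converge by the law of large numbers, and normalization fixes the additive constant. Moreover,

$$\partial_j\partial_lG_N=\delta_{jl}-\operatorname{Cov}_{\nu_\phi}(Y_{e_jz},Y_{e_lz}).$$

Use (9) with $B=E$, $\omega=0$ and $g=(1-Ec_0)^{-1}e_j$. The remainder has vanishing variance by Lemma 3. Integration by parts and (7) show that the covariance tends to $\langle e_l,c_0(1-Ec_0)^{-1}e_j\rangle$. This agrees with the Hessian of (6). ∎

Theorem 1 transfers to $G$ by taking Schur complements in (6). The only local minima of $G$ are $\pm\phi_+=\pm\langle e,m_+\rangle$. On the hyperplane $\phi_0=0$ its minimum is $\Delta$, attained only at $\pm\phi_*=\pm\langle e,m_*\rangle$. These are critical points, at which the Hessian has one negative direction and is positive definite in $\phi'=(\phi_1,\dots,\phi_n)$.

### B. The neighborhood of a saddle

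Let $\theta(S)$ be the conditional probability that $|\phi'-\phi_*'|\le\delta$, with $\delta$ small. With $\gamma$ the standard Gaussian density, define probability measures $\mu_a$ and weights $q(a)$ by

$$q(a)\,\mu_a=\gamma(a-bX)\,\theta\,\mu .$$

Thus $\mu_a$ is the mixture of the $\nu_\phi$ over a ball in the slice $\phi_0=a/\sqrt N$.

For $|a|\le\delta'\sqrt N$, with $\delta'\ll\delta$, the function $G_N$ is uniformly convex on this ball and has an interior minimum $\bar G_N(a/\sqrt N)$. Lemma 3 gives

$$|\nabla_\phi\,\nu_\phi(f)|^2\le CN\,\nu_\phi(|\nabla f|^2).\tag{10}$$

Combining Lemma 3 and (10) with the Brascamp–Lieb inequality on the ball, we obtain

$$\operatorname{Var}_{\mu_a}f\le C\mu_a(|\nabla f|^2).\tag{11}$$

Let $\Theta$ be the reflection of the chain combined with $z\to-z$. It preserves $\theta$ and $\mu_0$ and reverses $X$, so $\bar G_N$ is even. Also $\bar G_N''\le-1/C$, since this is the Schur complement of the positive block of the Hessian. Laplace's method gives $q(a)\asymp q(0)\,e^{-N[\bar G_N(a/\sqrt N)-\bar G_N(0)]}$. Hence

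$$q(0)=e^{-N\Delta+o(N)},\qquad q(a')\ge C^{-1}q(a)\,e^{(a'-a)^2/C}\quad(0\le a\le a'\le\delta'\sqrt N).\tag{12}$$

The cutoff $\theta$ produces no boundary terms in the limit. Under the probability measure proportional to $\gamma(bX)\mu$, the field $\phi'$ concentrates at $\pm\phi'_*$, and so does its mean given the spins. Thus $\theta(1-\theta)\to0$. Hölder's inequality in the Gaussian integral gives $|\nabla\theta|\le C[\theta(1-\theta)]^{3/4}$, so $|\nabla\theta|^2/\theta$ tends to zero in mean.

We can now define the reaction coordinate. Evaluate (8) at $m_*$. Since $Q$ has a negative direction, there is a unique $\omega>0$ for which

$$v=K(c_\omega v)\quad\text{has a solution }v>0.\tag{13}$$

This $\omega$ is the growth rate of the unstable mode. Put $u=vr_\omega$, normalized by $[u,u]=\omega$, and define

$$\xi=Y_u,\qquad k=\frac{[u,z]}{\omega\sqrt\chi}>0,\qquad P_0=\frac{\mu(|X|\le1)}{\int_{-1}^1e^{x^2/2}dx},\qquad\tilde\mu=\frac{n_*}{P_0}\,\theta\mu .$$

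The next lemma shows that $P_0$ is the equilibrium density of $X$ at zero, in the sense of weak convergence.

**Lemma 5.** *In $L^2(\mu_0)$,*

$$\mathcal L\xi-\omega\xi\to0,\qquad|\nabla\xi|^2\to\omega,\qquad\nabla\xi\cdot\nabla X\to\omega k .$$

*Under $\tilde\mu$, the law of $(X,\zeta)$, with $\zeta=\xi-kX$, converges weakly on bounded ranges of $X$ to*

$$\varrho=e^{X^2/2}dX\otimes\mathcal N(0,k^2-1).$$

*Moreover $P_0\sim n_*q(0)\sqrt{b^2-1}$.*

*Proof.* Let $g$ solve $g-Kc_0g=1$, and put $Z=Y_{gr_0}/\sqrt\chi$. By (9), $\mathcal L\xi=\omega\xi+\mathcal R$ and $\mathcal LZ=-X+\mathcal R'$. Since $v$ and $g$ are even, $\xi$, $Z$ and both remainders are odd under $\Theta$. They have mean zero under $\mu_0$, so (11) shows that the remainders tend to zero and that $(X,\xi)$ is tight.

Equation (7) gives the gradient limits in the statement. It also gives $\nabla Z\cdot\nabla X\to\int c_0g/\chi=-1$. Finally $\nabla Z\cdot\nabla\xi\to-k$, because

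$$[gr_0,u]=\frac1\omega\int gv\,(c_0-c_\omega)=-\frac1\omega\int c_\omega v=-\frac{[u,z]}\omega .$$

Let $\varrho$ be a subsequential limit of the law of $(X,\xi)$ under $\theta\mu/q(0)$. Integrate $\mathcal LZ$ and $\mathcal L\xi$ by parts against $\theta A(X,\xi)$, with $A$ smooth and compactly supported. In the limit,

$$\varrho\big((X+\partial_X+k\partial_\xi)A\big)=0,\qquad\varrho\big((\xi+k\partial_X+\partial_\xi)A\big)=0 .$$

In the variables $(X,\zeta)$ these are equivalent to

$$\varrho\big((X+\partial_X)A\big)=0,\qquad \varrho(\zeta A)=(k^2-1)\,\varrho(\partial_\zeta A).$$

The first identity makes $\varrho$ the product of $e^{X^2/2}dX$ and a finite measure in $\zeta$. The second forces $k\ge1$ and identifies that measure as the stated Gaussian, a point mass if $k=1$. The normalization follows from $\varrho(\gamma(bX))=1$. The two saddles, when distinct, have equal weights by reflection. ∎

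We shall need three Gaussian averages over $\zeta$ at fixed $X$:

$$e^{X^2/2}\langle e^{-\xi^2/2}\rangle_\zeta=\frac1k,\qquad e^{X^2/2}\langle e^{-\xi^2}\rangle_\zeta=\frac{e^{-X^2/(4k^2-2)}}{\sqrt{2k^2-1}},\qquad e^{X^2/2}\langle1_{\xi X<0}\rangle_\zeta\le e^{-X^2/C}.\tag{14}$$

In particular $\varrho(e^{-\xi^2})=\sqrt{2\pi}$.

## IV. Magnetic reversal time

We define $1/\tau$ as the spectral gap of $\mathcal L$, that is, the minimum of $\mathcal E(f)/\operatorname{Var}_\mu f$ with $\mathcal E(f)=\mu(|\nabla f|^2)$. The last statement below shows that $\tau$ is the decay time of the magnetization.

**Theorem 2.** *Let $0\le\alpha<1$, $\eta\ge0$, $\beta>\beta_c$ and $\beta\ne\beta_w$. As $N\to\infty$,*

$$\boxed{\ \tau=(1+o(1))\,\frac{\sqrt{2\pi}}{4\,\omega\,P_0},\qquad \frac{\ln\tau}N\to\Delta\ }\tag{15}$$

*with $\Delta$ given by (5) and $\omega$ by (13). In equilibrium, uniformly in $t\ge0$,*

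$$N^{-2}\langle M(t)M(0)\rangle=\Big(\int m_+\Big)^2e^{-t/\tau}+o(1).$$

*Proof.* Let $\vartheta(X)\in[0,1]$ be a smooth cutoff equal to 1 for $|X|\le R$ and to 0 for $|X|\ge R+1$, with $|\vartheta'|\le2$. We send $N\to\infty$ first, and then $R\to\infty$.

*Upper bound on the gap.* Let $s(X)$ be smooth and equal to $\operatorname{sgn}X$ for $|X|\ge1$. Take

$$f=s(X)+\vartheta(X)\sum\theta\,\big[\operatorname{erf}(\xi/\sqrt2)-s(X)\big].$$

The sum runs over the saddles, the second pair $(\theta,\xi)$ being the mirror image of the first. Then $\operatorname{Var}_\mu f\to1$.

By Lemma 5, the region $|X|\le R$ contributes $(2\omega/\pi)\,\varrho(e^{-\xi^2}1_{|X|\le R})$ to the limit of $\mathcal E(f)/P_0$. On $R\le|X|\le R+1$ the limiting integrand is at most $C(e^{-\xi^2}+1_{\xi X<0})$. By (14), its contribution vanishes as $R\to\infty$. Hence

$$\limsup\frac1{\tau P_0}\le\frac{4\omega}{\sqrt{2\pi}} .$$

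*The eigenfunction in the wells.* Now let $f$ be a gap eigenfunction with $\mu(f)=0$ and $\mu(f^2)=1$. We have just shown that $\mathcal E(f)\le CP_0=e^{-N\Delta+o(N)}$. Put $f_\pm=\nu_{\pm\phi_+}(f)$.

Since $e^{-NG_N(\phi)}\nu_\phi\le N^{(n+1)/2}\mu$, Eq. (10) gives, on compact sets,

$$|\nabla_\phi\nu_\phi(f)|^2\le e^{N[G(\phi)-\Delta+o(1)]}.$$

Each component of a sublevel set of $G$ contains a local minimum, hence $\phi_+$ or $-\phi_+$. By compactness, every $\phi$ in a fixed ball is joined to one of them by a path of bounded length on which $G\le G(\phi)+\epsilon$. With the corresponding sign,

$$|\nu_\phi(f)-f_\pm|^2\le e^{N[G(\phi)+\epsilon-\Delta+o(1)]}.\tag{16}$$

Integrate (16) against $e^{-NG_N}$ and use Lemma 3. The complement of a large ball contributes at most $e^{-N/C}\mu(f^2)$ to the norm of $f$, and $\phi$ concentrates equally at $\pm\phi_+$. It follows that $f_++f_-\to0$ and $f_+^2+f_-^2\to2$.

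Choosing the sign of $f$, we have $f_\pm\to\pm1$. Hence $M/N-f\int m_+\to0$ in $L^2(\mu)$, which proves the statement on the correlation function.

*The eigenfunction near a saddle.* Let $a_1=\delta'\sqrt N$. The minimum of $G$ on the ball in this slice is below $\Delta$. For small $\epsilon$, the path from that minimum cannot cross $\phi_0=0$, so it ends at $\phi_+$. By convexity on the ball, (16) holds throughout it with the plus sign. Averaging gives $\mu_{a_1}(f)\to1$.

For $0\le a\le a_1$, Eq. (11) gives

$$|\partial_a\mu_a(f)|^2=b^2\operatorname{Cov}_{\mu_a}(f,X)^2\le C\operatorname{Var}_{\mu_a}f\le C'\mathcal E(f)/q(a).$$

Integrating from a fixed $a$ up to $a_1$ with the help of (12), we find

$$\limsup\frac{q(a)}{P_0}\,\mu_a\big((f-1)^2\big)\le C,$$

with $C$ independent of $a$. Take $a=bR$, and argue in the same way for negative $a$. For every $R\ge0$,

$$\limsup\tilde\mu\big((f-\operatorname{sgn}X)^2\,1_{R\le|X|\le R+1}\big)\le C.\tag{17}$$

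*Lower bound on the gap.* By (17), $f$ is bounded in $L^2(\tilde\mu)$ on the support of $\vartheta$. Integration by parts and Lemma 5 give

$$\tilde\mu\big(\vartheta\, e^{-\xi^2/2}\,\nabla\xi\cdot\nabla f\big)=-\omega k\,\tilde\mu\big(f\,\vartheta'\,e^{-\xi^2/2}\big)+o(1),$$

because the terms $\mathcal L\xi$ and $-\xi|\nabla\xi|^2$ cancel in the limit.

Replace $f$ by $\operatorname{sgn}X$ on the right. By the Cauchy–Schwarz inequality, (14) and (17), the error vanishes as $R\to\infty$. The first formula in (14) shows that the right side then tends to $2\omega$.

The square of the left side is at most $(\omega\sqrt{2\pi}+o(1))\,\tilde\mu(|\nabla f|^2)$. Therefore

$$\liminf\tilde\mu(|\nabla f|^2)\ge\frac{4\omega}{\sqrt{2\pi}} .$$

The same bound holds at each saddle, and the cutoffs $\theta$ sum to at most one. Adding these bounds gives $\liminf 1/(\tau P_0)\ge4\omega/\sqrt{2\pi}$. Together with (12), this proves (15). ∎

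Equation (15) establishes the proportionality assumed in Ref. [3] and supplies its constant. For $\beta<\beta_w$ one has $c_\omega=2/[3(2+\omega)]$, so that $\omega=2(\beta/\beta_c-1)$.

For $\alpha<1/2$ the operator $K$ is Hilbert–Schmidt, and $P_0$ can itself be evaluated. Let $F_N$ be $F$ on step functions, with $K_N$ in place of $K$. Let $\Delta_N$ be its minimum over odd profiles minus its global minimum. With $\det_2$ the Carleman–Fredholm determinant, put

$$D(m)=\det\nolimits_2\big(1-KL'(h)\big)\,\det\nolimits_2\big(1+\eta K\,L(h)/h\big).$$

**Corollary 1.** *If in addition $\alpha<1/2$, then*

$$\tau=(1+o(1))\,\frac{\pi}{n_*\omega}\sqrt{\frac{|D(m_*)|}{D(m_+)}}\;e^{N\Delta_N}.\tag{18}$$

*Proof.* Lemma 5 gives $\mu(e^{-b^2X^2/2})\sim P_0\sqrt{2\pi/(b^2-1)}$. The left side is a ratio of two partition functions, dominated by $\pm m_*$ and by $\pm m_+$ respectively.

The corresponding minimizers $m^N$ of $F_N$ converge to these profiles, by uniqueness. Relative to the product measure with fields $K_Nm^N$, the Boltzmann weight is exactly $e^{-NF_N(m^N)+\mathcal W}$, where

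$$\mathcal W=\tfrac12(z-m^N)\cdot K_N(z-m^N)-\tfrac\eta2S^x\cdot K_NS^x .$$

In the numerator we subtract $b^2X^2/2$ from $\mathcal W$.

Under the product measure, $z_i$ and $S_i^x$ are uncorrelated, with limiting variances $L'(h)$ and $L(h)/h$. Put $Y=N^{-1/2}\sum_i(e_1,\dots,e_n)(x_i)(z_i-m_i^N)$. By finite rank approximation in Hilbert–Schmidt norm and the central limit theorem, $(\mathcal W,Y)$ converges in law to its Gaussian counterpart.

Resolving each partition function in $\phi'$ inserts the factor $(2\pi)^{-n/2}e^{-|y-Y|^2/2}$, to be integrated over $|y|\lesssim\delta\sqrt N$. For $n$ large, $\mathcal W-|Y|^2/2$ is bounded above by a quadratic form with small operator norm, bounded Hilbert–Schmidt norm and bounded mean. The Hanson–Wright inequality [20] then gives uniform integrability, so the weight of each $y$ converges.

These weights are uniformly log-concave by Lemma 4, applied with $\kappa=0$ in the denominator. We may therefore integrate the limit over $y$. The Gaussian integral is $D(m_+)^{-1/2}$ at each well and $[(1-b^2)D(m_*)]^{-1/2}$ at each saddle. Thus

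$$P_0\sim\frac{n_*}{2\sqrt{2\pi}}\sqrt{\frac{D(m_+)}{|D(m_*)|}}\;e^{-N\Delta_N},$$

and (18) follows from (15). ∎

We finally return to Eq. (1).

**Corollary 2.** *For $0<\alpha<1$,*

$$\lim_{\beta\to\infty}\lim_{N\to\infty}\frac1N\Big[\ln\tau-\frac{E_{tnt}-E_{min}}T\Big]=-s_\alpha,$$

*where*

$$s_\alpha=\int_0^1\ln\frac{(1+t)^{1-\alpha}+(1-t)^{1-\alpha}}{2t^{1-\alpha}+(1-t)^{1-\alpha}-(1+t)^{1-\alpha}}\,dt>0 .$$

*Proof.* Let $(\sigma,m)$ be $(1,m_+)$ or $(\operatorname{sgn}x,m_*)$. For any profile $g$,

$$F(g)=\int[I(g)-gK\sigma]+\tfrac12\langle\sigma,K\sigma\rangle-\tfrac12\langle\sigma-g,K(\sigma-g)\rangle .$$

Taking $g=L(K\sigma)$ and $g=m$, we obtain

$$0\le\tfrac12\langle\sigma,K\sigma\rangle-\int\Psi(K\sigma)-F(m)\le\tfrac12\langle\sigma-m,K(\sigma-m)\rangle.\tag{19}$$

For large $\beta$ this gives $F(m)\le-\beta/C$, and hence $\|m\|_1\ge1/C$. The odd kernel is at least $4\alpha\beta xt$, so in both cases $|h(x)|\ge\beta|x|/C$. Therefore $|\sigma-m|\le\min\{1,C/(\beta|x|)\}$.

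By the Hardy–Littlewood–Sobolev inequality, the right side of (19) is $O(\beta^{\alpha-1})$. Expanding $\Psi$ for large argument,

$$F(m)=-\tfrac12\langle\sigma,K\sigma\rangle+\int\ln(2|K\sigma|)+o(1).$$

Subtracting the two cases gives

$$\Delta=\beta\varepsilon_\alpha-s_\alpha+o(1),\qquad \varepsilon_\alpha=\frac{2-2^\alpha}{(1-\alpha)(2-\alpha)} .$$

Letting $\beta\to\infty$ in Theorem 1(b) shows that $\operatorname{sgn}x$ maximizes $\langle g,Kg\rangle$ among profiles with $|g|\le1$ and zero mean. The $xx$ energy is nonnegative to leading order. Hence $E_{tnt}-E_{min}\sim\varepsilon_\alpha N^{2-\alpha}$, the value found in Ref. [2], and (15) completes the proof. ∎

## V. Conclusions

In the ferromagnetic phase of the long range chain, the state of least free energy at zero magnetization is the transition state for reversal. It is paramagnetic near the Curie point and a centered domain wall at lower temperature. Away from the crossover between the two, the reversal time is given by Eq. (15) with vanishing relative error, and for $\alpha<1/2$ by the determinant formula (18). At low temperature the TNT gives the correct activation energy, while the entropy of the domain wall state shortens the time by a factor close to $e^{-Ns_\alpha}$ on the exponential scale.

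Our error terms are not uniform in $\beta$. The proof does not cover the point $\beta=\beta_w$, dynamics with precession, $\eta<0$, $\alpha\ge1$ or higher dimensions.
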